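\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem*{mtheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}

\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gm}{\mathbf G_{\mathrm m}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Xgen}{X^{\#}_{\mathrm{gen}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Tropical functions on a skeleton: a proof by counting dimensions}
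\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducros, Hrushovski, Loeser and Ye proved that, over an algebraically closed
valued field, the valuations of rational functions on a skeleton form a
lattice-ordered group which is finitely generated over the constants. We give
a short proof, both for Berkovich spaces and for stable completions. Its main
step is a dimension count in a single linear system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The general context: skeleta and their functions}
Let $k$ be a complete non-archimedean field. The Gauss norms of all polyradii
form a copy $S_n$ of $\R^n$ inside the Berkovich space
$(\gm^n)^{\mathrm{an}}$. Pulling $S_n$ back to an $n$-dimensional variety $X$
along finitely many maps gives a piecewise-linear subspace of
$X^{\mathrm{an}}$, by a theorem of Ducros \cite[Theorem 5.1]{Duc}. Such
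subspaces and their piecewise-linear subsets are the basic examples of
\emph{skeleta}, a notion that goes back to Berkovich \cite{Ber}. A non-zero
rational function $g$ induces a piecewise-linear function $\log|g|$ on a
skeleton, and one may ask whether finitely many of these functions produce all
the others.

\subsection{The main result}
Ducros, Hrushovski, Loeser and Ye answered this question with the two
statements below \cite[\S 1, Theorems 7.2 and 7.4]{DHLY}. As in their paper,
\emph{$(\ell,+)$-generated} means generated under $+$, $-$, $\min$ and $\max$.

\begin{mtheo}[Berkovich setting]
Let $k$ be an algebraically closed complete non-archimedean field and $X$ an
integral $k$-scheme of finite type and dimension $n$. Let
$\phi_1,\dots,\phi_r$ be morphisms from dense open subsets of $X$ to $\gm^n$,
and let $S\subseteq\bigcup_j\phi_j^{-1}(S_n)$ be cut out by a Boolean
combination of inequalities between norms of non-zero rational functions. One
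can find $f_1,\dots,f_\ell\in k(X)^\times$ with the following properties.
\begin{enumerate}
\item The map $(\log|f_i|)_i$ is a homeomorphism from $S$ onto a subset of
$\R^\ell$ given by a Boolean combination of $\Q$-affine inequalities.
\item The group of functions $\log|g|$ on $S$, for $g\in k(X)^\times$, is
closed under $\min$ and $\max$. It is $(\ell,+)$-generated by the $\log|f_i|$
and the constants in $\log|k^\times|$.
\end{enumerate}
\end{mtheo}

The second statement allows valuations of any rank. It concerns the stable
completion $\widehat X$ of Hrushovski and Loeser \cite{HL}, the ind-definable
set $X^\#\subseteq\widehat X$ of strongly stably dominated types, and the set
$\Xgen$ of those which are Zariski-generic. We write $\Gamma$ for the value
group sort.

\begin{mtheo}[Model-theoretic setting]
Let $k$ be an algebraically closed valued field and $X$ an integral $k$-scheme
of finite type. Let $\Upsilon$ be a $k$-iso-definable subset of $\Xgen$ in
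$k$-definable bijection with a definable subset of some $\Gamma^N$. One can
find $f_1,\dots,f_\ell\in k(X)^\times$ with the following properties.
\begin{enumerate}
\item The map $(\val(f_i))_i$ is a homeomorphism from $\Upsilon$ onto a
$k$-definable subset of $\Gamma^\ell$.
\item The group of functions $\val(g)$ on $\Upsilon$, for $g\in k(X)^\times$,
is closed under $\min$ and $\max$. It is $(\ell,+)$-generated by the
$\val(f_i)$ and the constants in $\val(k^\times)$.
\end{enumerate}
\end{mtheo}

The hypothesis on $\Upsilon$ refers to the ind-definable structure of $X^\#$:
the set $\Upsilon$ lies in one of its definable pieces. This is how it is used
in \cite[proof of Theorem 5.6]{DHLY}, and a merely pointwise inclusion would
make the statement false (Remark \ref{rem-pointwise}).

Amini, Kawaguchi and Song \cite{AKS} have given another proof of finite
generation in the discretely valued setting, through a polyhedral description
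of the functions $\log|g|$. To our knowledge, the only earlier proof of the
general statements is that of \cite{DHLY}.

\subsection{About the proof}
The argument of \cite{DHLY} has three large parts. The first expresses
Lipschitz piecewise-linear functions through $\min$ and $\max$, by cell
decomposition. The second proves piecewise generation, from the theorem that
Abhyankar extensions of defectless fields are defectless. The third constructs
Lipschitz embeddings, using doubly valued fields and the classification of
imaginaries. None of these three parts is needed here.

We fix a transcendence basis $T$ of $K=k(X)$ and work on the compact space
$Z_T$ of all valuations of $K$, of any rank, which are monomial in $T$.

\subsubsection*{Step 1}
If $E\subseteq K$ is a finite-dimensional subspace, finitely many bases of $E$
suffice to diagonalize every $w\in Z_T$. Hence finitely many of the functions
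$\val(f)$, $f\in E$, generate the others (Proposition \ref{prop-bases}).

\subsubsection*{Step 2}
There is one space $E$, chosen without reference to the valuation of $k$,
whose values generate the value group of every monomial valuation and which
tells any two of them apart (Theorem \ref{theo-large}). This is the heart of
the proof: if either property failed, the dimension of $E$ would be too small.

\subsubsection*{Step 3}
By Step 2 and Goursat's lemma, any $\val(g)$ can be matched at two given points
of $Z_T$ by a combination of functions coming from $E$. Compactness turns this
into a global formula (Theorem \ref{theo-valuative}).

\subsubsection*{Step 4}
Each of the sets $S$ and $\Upsilon$ consists of valuations that are monomial in
a single basis $T$, and both statements follow (Section \ref{sec-main}).

\medskip
Besides textbook valuation theory, we use Baur's theorem on orthogonal bases
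and Robinson's model completeness theorem, both in Lemma \ref{lem-slopes}.
Three general facts about types, listed in \ref{ss-types}, serve only to
translate the hypothesis on $\Upsilon$.

Several ideas are borrowed. That one should separate points for all
coarsenings of the valuation of $k$ comes from \cite[\S 6]{DHLY}. Step 1 is an
analogue of \cite[Lemma 6.2.2]{HL}, and its ultrapower argument is in the
spirit of Delon \cite{Del}; see also \cite[\S 4]{BCK}. Step 2 combines the
reduction of linear systems, classical for valued function fields in one
variable \cite{GMP}, with the lattice-point count behind Newton--Okounkov
bodies \cite{KK}. The passage from two points to a global formula is the
lattice argument of the Stone--Weierstrass theorem \cite{Sto}; compare
\cite[Proposition 3.8]{DHLY}.

\section{Preliminaries}

\subsection{Finite extensions}\label{ss-finite}
Let $(F,v)$ be a valued field and $M/F$ an extension of degree $d$. Let
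$w_1,\dots,w_s$ be the extensions of $v$ to $M$, with values in
$v(F^\times)\otimes\Q$, and let $\mathsf e_i$ and $\mathsf f_i$ be their
ramification indices and residue degrees. We use three classical facts.
\begin{itemize}
\item[(V1)] One has $\sum_i\mathsf e_i\mathsf f_i\leq d$.
\item[(V2)] Let $f\in M^\times$ have minimal polynomial
$\sum_{j=0}^r a_jY^{r-j}$, with $a_0=1$. The values $w_i(f)$ are exactly the
$\lambda$ for which $\min_j\,(v(a_j)+(r-j)\lambda)$ is attained at least twice.
In particular $\min_i w_i(f)=\min_{j\geq1}v(a_j)/j$.
\item[(V3)] If $v$ is a coarsening of a valuation $v^+$ of $F$, then each $w_i$
is a coarsening of an extension of $v^+$.
\end{itemize}
The first is the fundamental inequality. The other two follow from the
conjugacy of the extensions of $v$ to a normal closure of $M$, together with
the Newton polygon in the case of (V2); see \cite[\S 8]{Bou}.

\subsection{Monomial valuations}\label{ss-monomial}
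From now on $k$ is an algebraically closed field with a valuation $\val$,
possibly trivial. We let $K$ be a finitely generated extension of $k$ with
transcendence basis $T=(T_1,\dots,T_n)$, and set $d=[K:k(T)]$. A valuation $w$
of $K$ extending $\val$ is \emph{monomial} (in $T$) if
\[
w\Bigl(\sum a_IT^I\Bigr)=\min_I\,\bigl(\val(a_I)+I\cdot w(T)\bigr)
\]
for all polynomials over $k$. We write $Z_T$ for the set of monomial valuations
up to equivalence, and $\Gamma_w$ for $w(K^\times)$. For $g\in K^\times$, we
denote by $\val(g)$ the element $(w(g))_w$ of $\prod_{w\in Z_T}\Gamma_w$.
Minima and maxima in this product are taken pointwise.

Call $w$ \emph{free} if the $w(T_i)$ are $\Z$-linearly independent modulo
$\val(k^\times)$. The free valuations form a subset $Z_T^\fr$ of $Z_T$. Let $w$
be free. Its residue field is algebraic over that of $k$, hence equal to it.
Moreover, every $f\in K^\times$ has a \emph{slope}: the unique $\sigma\in\Q^n$
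such that $w(f)-\sigma\cdot w(T)\in\val(k^\times)$.

\emph{Every $w\in Z_T$ is a coarsening of a free valuation.} Indeed, order
$\Gamma_w\times\Z^n$ lexicographically and let $(\varepsilon_i)$ be the
standard basis of $\Z^n$. Then apply (V3) to the monomial valuation $v^+$ of
$k(T)$ given by $v^+(T_i)=(w(T_i),\varepsilon_i)$ and $v^+(a)=(\val(a),0)$ for
$a\in k^\times$.

\subsection{Compactness}\label{ss-compact}
The valuation rings of $K$ lying over that of $k$ form a closed subset of the
compact space $\{0,1\}^K$. In this topology, each condition $w(f)\leq w(g)$ is
open and closed. Being monomial is a conjunction of such conditions, and being
free is a conjunction of conditions $w(aT^I)\neq0$. Hence $Z_T$ and $Z_T^\fr$
are compact. The slope of a given $f$ is locally constant on $Z_T^\fr$, since
it is witnessed by an equation $w(f^N)=w(aT^I)$.

\subsection{Extension of the ground field}\label{ss-base}
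The letter $L$ always denotes an algebraically closed valued extension of $k$.
Let $K_L$ be the fraction field of the domain $K\otimes_kL$; it has degree $d$
over $L(T)$. We write $Z_T(L)$ and $Z_T^\fr(L)$ for the spaces attached to
$K_L/L$, and $E_L$ for $E\otimes_kL$ when $E\subseteq K$ is a $k$-subspace. An
element of $Z_T^\fr(L)$ restricts to an element of $Z_T^\fr$, and the elements
of $K^\times$ have the same slopes for both.

\section{Orthogonal bases}

In this section $E$ is a finite-dimensional $k$-subspace of $K$. Let $\mu$ be a
valuation of $K$ extending $\val$, or the minimum of finitely many such
valuations with values in a common group. A basis $(b_j)$ of $E$ is
\emph{$\mu$-orthogonal} if $\mu(\sum a_jb_j)=\min_j\mu(a_jb_j)$ for all
$a_j\in k$. Baur's theorem states that over a maximally complete field, every
finite-dimensional subspace of a valued field extension has an orthogonal basis
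\cite[Theorem 4.1]{BCK}.

\begin{lemm}\label{lem-slopes}
If $w$ is free, then $E$ has a basis whose elements have pairwise distinct
slopes. Any such basis is $w$-orthogonal.
\end{lemm}

\begin{proof}
Non-zero scalar multiples of elements with distinct slopes have distinct
values. Such elements are therefore linearly independent and orthogonal.
Conversely, if $b$ and $b'$ have the same slope, then $w(b-ab')>w(b)$ for some
$a\in k$, because the residue field of $w$ is that of $k$. So if $k$ is
maximally complete, and in particular if it is trivially valued, the lemma
follows from Baur's theorem.

Otherwise, let $L$ be an algebraically closed, maximally complete extension of
$k$. By Robinson's theorem \cite{Rob}, a non-trivially valued algebraically
closed field is existentially closed in its valued extensions. Hence $L$ embeds
over $k$ in an ultrapower $k^*$ of the valued field $k$. Let $(K^*,w^*)$ be the
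ultrapower of $(K,w)$ for the same ultrafilter. By \L o\'s's theorem, $K$ and
$k^*$ are linearly disjoint over $k$, and the $w^*(T_i)$ are independent modulo
the value group of $k^*$. Thus $w^*$ induces a free valuation on
$K_L\subseteq K^*$. By the first case, $E_L$ has a basis $(b_j)$ such that
\[
w^*(b_j^N)=w^*(c_jT^{I_j}),\qquad c_j\neq0,
\]
for some $N\geq1$, some $c_j\in L$ and pairwise distinct $I_j\in\Z^n$.

Fix $N$ and the $I_j$, and view these relations as finitely many conditions on
the $c_j$ and on the coordinates of the $b_j$ in a fixed basis of $E$. They
have a solution in $k^*$, hence one in $k$ by \L o\'s's theorem. This gives
$\dim E$ elements of $E$ with distinct slopes.
\end{proof}

\begin{prop}\label{prop-bases}
There are finitely many bases $B_1,\dots,B_r$ of $E$ such that, for every $L$
and every $w\in Z_T(L)$, some $B_i$ is a $w$-orthogonal basis of $E_L$. If
$f\in E_L$ is non-zero and has coordinates $(a_{i,b})_{b\in B_i}$ in $B_i$,
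then on $Z_T(L)$ we have
\[
\val(f)=\max_i\ \min_{b\in B_i,\ a_{i,b}\neq0}\bigl(\val(a_{i,b})+\val(b)\bigr).
\]
\end{prop}

\begin{proof}
For a given basis, having distinct slopes is an open condition on $Z_T^\fr$. By
Lemma \ref{lem-slopes} and compactness, there are bases $B_1,\dots,B_r$ such
that at each point of $Z_T^\fr$ one of them has distinct slopes. By
\ref{ss-base} the same holds at each point of $Z_T^\fr(L)$. Orthogonality passes
to coarsenings, so the first assertion follows from \ref{ss-monomial}. In the
formula, each minimum is at most $\val(f)$, with equality wherever $B_i$ is
orthogonal.
\end{proof}

\begin{coro}\label{cor-min}
Let $w_1,\dots,w_s\in Z_T$ extend the same valuation of $k(T)$, and set
$\mu=\min_iw_i$. Then $E$ has a $\mu$-orthogonal basis.
\end{coro}

\begin{proof}
Taking coordinates in an orthogonal basis for each $w_i$, we get finitely many
linear forms $\xi_j$ on $E$ and constants $\gamma_j$ such that
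$\mu(f)=\min_j(\val(\xi_j(f))+\gamma_j)$. Choose $b\neq0$ in $E$, and an index
$j$ at which this minimum is attained for $b$. If $f\in\ker\xi_j$ and $a\in k$,
then $\mu(ab+f)\leq\mu(ab)$, which forces $\mu(ab+f)=\min(\mu(ab),\mu(f))$. By
induction on the dimension, $\ker\xi_j$ has a $\mu$-orthogonal basis, and we
add $b$ to it.
\end{proof}

\section{A first finiteness result}

\subsection{Elements of bounded degree}
Let $\kappa$ be any field and $M$ a finite extension of the rational function
field $\kappa(T_1,\dots,T_n)$. For an integer $m\geq0$, let $M_{\leq m}$ be the
set of $f\in M$ that satisfy an equation
\begin{equation}\label{eq-degree}
f^r+a_1f^{r-1}+\dots+a_r=0,\qquad a_j\in\kappa[T],\quad
\deg_{T_i}a_j\leq jm\ \text{ for all }i,j.
\end{equation}
Such an $f$ is integral over $\kappa[T]$, and each $f/T_i^m$ is integral over
the valuation ring of $-\deg_{T_i}$. Conversely, as these rings are integrally
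closed, these integrality conditions imply that the minimal equation of $f$ has
the form \eqref{eq-degree}. It follows that $M_{\leq m}$ is a $\kappa$-vector
space and that $M_{\leq m}M_{\leq m'}\subseteq M_{\leq m+m'}$.

\begin{lemm}\label{lem-count}
Set $\delta=[M:\kappa(T)]$. Then $\dim_\kappa M_{\leq m}\leq\delta(m+1)^n$ for
all $m$. Moreover, there is an integer $c$ such that
$\dim_\kappa M_{\leq m}\geq\delta(m-c+1)^n$ for all $m\geq c$.
\end{lemm}

\begin{proof}
Choose a basis of $M$ over $\kappa(T)$ whose elements are integral over
$\kappa[T]$. It lies in some $M_{\leq c}$. Multiplying it by the monomials
$T^I$ with $I\in\{0,\dots,m-c\}^n$ gives the lower bound.

For the upper bound, let $v\colon\kappa(T)^\times\to\Z^n$ be the valuation
which sends a polynomial to its lexicographically smallest exponent. Its
residue field is $\kappa$. Let $w_i$ be its extensions to $M$, with value
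groups $\Lambda_i\subseteq\Q^n$, and set $\mu=\min_iw_i$. By (V2), the values of
$\mu$ on $M_{\leq m}\setminus\{0\}$ lie in the finite set
$[0,m]^n\cap\bigcup_i\Lambda_i$. So $\mu$ defines a finite filtration of
$M_{\leq m}$. Its graded piece of index $\lambda$ embeds in
\[
\bigoplus_i\ \{w_i\geq\lambda\}/\{w_i>\lambda\},
\]
whose $i$-th summand has dimension $\mathsf f_i$ if $\lambda\in\Lambda_i$ and
is zero otherwise. The box $[0,m+1)^n$ contains exactly $\mathsf e_i(m+1)^n$
points of $\Lambda_i$. Hence
$\dim M_{\leq m}\leq\sum_i\mathsf e_i\mathsf f_i(m+1)^n$, and (V1) concludes.
\end{proof}

\begin{defi}\label{def-large}
A $k$-subspace $E$ of $K$ is \emph{large} if it contains $1,T_1,\dots,T_n$ and
if, for some $m$,
\[
E\subseteq K_{\leq m}\qquad\text{and}\qquad\dim E>(d-1)(m+1)^n.
\]
\end{defi}

By Lemma \ref{lem-count}, large subspaces are finite-dimensional, and
$K_{\leq m}$ is large for $m\gg0$. If $E$ is large in $K$, then $E_L$ is large
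in $K_L$. It will be essential that \emph{the definition does not involve the
valuation of $k$}.

\begin{theo}\label{theo-large}
Let $E$ be a large subspace of $K$.
\begin{enumerate}
\item For every $w\in Z_T$, the set $w(E\setminus\{0\})$ generates $\Gamma_w$.
\item If two monomial valuations of $K$ with values in the same ordered group
agree on $E$, they are equal.
\end{enumerate}
\end{theo}

\begin{proof}
Two monomial valuations that agree on $E$ agree on $k(T)$. So for both
assertions we may fix a monomial valuation $v$ of $k(T)$ and consider all its
extensions $w_1,\dots,w_s$ to $K$. Number them so that $w_1,\dots,w_t$
represent their distinct restrictions to $E$. Let $G_i$ be the group generated
by $w_i(E\setminus\{0\})$. It contains $v(k(T)^\times)$, with some index
$\mathsf e_i'\leq\mathsf e_i$. With $m$ as in Definition \ref{def-large}, we
shall prove that
\begin{equation}\label{eq-key}
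\dim E\leq(m+1)^n\sum_{i\leq t}\mathsf e_i'\mathsf f_i.
\end{equation}
Since $E$ is large, this and (V1) give
\begin{equation}\label{eq-squeeze}
d\leq\sum_{i\leq t}\mathsf e_i'\mathsf f_i
\leq\sum_{i\leq s}\mathsf e_i\mathsf f_i\leq d.
\end{equation}
Hence $t=s$, which is (2), and $\mathsf e_i'=\mathsf e_i$ for all $i$, which
is (1).

To prove \eqref{eq-key} we pass to initial forms. For a valued field $(F,u)$,
the graded ring $\gr_uF=\bigoplus_\lambda\{u\geq\lambda\}/\{u>\lambda\}$ is a
domain. Let $\kappa$ be the fraction field, in the ordinary sense, of
$\gr_{\val}k$. Since $v$ is monomial, the initial forms $\tau_1,\dots,\tau_n$
of $T_1,\dots,T_n$ are algebraically independent over $\kappa$, and the initial
form of a polynomial is the sum of the initial forms of its terms of least
value. In particular, the fraction field of $\gr_vk(T)$ is $\kappa(\tau)$.

Let $R_i$ be the subring of $\gr_{w_i}K$ formed by the components with degree
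in $G_i$. As a module over $\gr_vk(T)$ it has $\mathsf e_i'\mathsf f_i$
generators: multiply a basis of the residue field extension by one non-zero
homogeneous element for each class in $G_i/v(k(T)^\times)$. So the fraction
field $M_i$ of $R_i$ satisfies
$[M_i:\kappa(\tau)]\leq\mathsf e_i'\mathsf f_i$.

Set $\mu=\min_{i\leq s}w_i$. For $f\in E\setminus\{0\}$, let $\rho_i(f)$ be the
class of $f$ in the component of degree $\mu(f)$ of $\gr_{w_i}K$. It is either
zero or the initial form of $f$, so it lies in $R_i$. The minimal equation of
$f$ has the form \eqref{eq-degree}, and $v(a_j)\geq j\mu(f)$ by (V2). Reading
this equation in degree $r\mu(f)$, we get
\[
\rho_i(f)^r+\tilde a_1\rho_i(f)^{r-1}+\dots+\tilde a_r=0,
\]
where $\tilde a_j$ is zero or the initial form of $a_j$. Thus $\tilde a_j$ is an
element of $\kappa[\tau]$ of degree at most $jm$ in each variable, and
\[
\rho(f):=(\rho_1(f),\dots,\rho_t(f))\in\bigoplus_{i\leq t}(M_i)_{\leq m}.
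\]
By Lemma \ref{lem-count}, the dimension of this direct sum over $\kappa$ is at
most the right-hand side of \eqref{eq-key}.

Let $(b_j)$ be a $\mu$-orthogonal basis of $E$ (Corollary \ref{cor-min}). It
remains to see that the $\rho(b_j)$ are linearly independent over $\kappa$.
Suppose they satisfy a non-trivial relation. Clearing denominators and taking a
homogeneous component, we find $\lambda$ and elements $c_j\in k$, not all zero,
such that $\mu(c_jb_j)=\lambda$ whenever $c_j\neq0$, and
$w_i(\sum c_jb_j)>\lambda$ for all $i\leq t$. As $\sum c_jb_j$ lies in $E$, the
last inequality holds for all $i\leq s$. So $\mu(\sum c_jb_j)>\lambda$, which
contradicts orthogonality.
\end{proof}

\begin{rema}
The chain \eqref{eq-squeeze} also shows that $\sum\mathsf e_i\mathsf f_i=d$.
Thus the defectlessness of monomial valuations over an algebraically closed
field (\cite{Kuh}, \cite[Appendix A]{DHLY}) comes out of the count as a
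by-product.
\end{rema}

\section{Finite generation on the space of monomial valuations}

\begin{lemm}\label{lem-min}
The group $\{\val(g):g\in K^\times\}$ of functions on $Z_T$ is closed under
$\min$ and $\max$.
\end{lemm}

\begin{proof}
It suffices to show that it contains $\min(\val(g),0)$ for every
$g\in K^\times$. Take an algebraic relation $\sum_IP_I(g)T^I=0$, where the sum
is finite and non-empty and the $P_I\in k[Y]$ are non-zero. The residue field
of $k$ is infinite, so there is $a\in k$ with $\val(a)=0$ and $\val(a-b)\leq0$
for every root $b$ of every $P_I$.

Suppose that $w(g-a)>0$ for some $w\in Z_T$. Then $g-b$ and $a-b$ have the same
initial form for each of these roots, hence so do $P_I(g)$ and $P_I(a)$.
Therefore
\[
w\Bigl(\sum P_I(a)T^I\Bigr)=w\Bigl(\sum(P_I(a)-P_I(g))T^I\Bigr)
>\min_Iw(P_I(a)T^I),
\]
which is impossible as $w$ is monomial. So $w(g-a)\leq0$ for all $w\in Z_T$.
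Since $\val(a)=0$, this gives $\val(g-a)=\min(\val(g),0)$.
\end{proof}

\begin{theo}\label{theo-valuative}
There is a finite set $B\subseteq K^\times$ such that, for every $L$, the group
$\{\val(g):g\in K_L^\times\}$ of functions on $Z_T(L)$ is closed under $\min$
and $\max$ and is $(\ell,+)$-generated by the $\val(b)$ for
$b\in B\cup L^\times$.
\end{theo}

\begin{proof}
Let $E$ be a large subspace of $K$, and let $B$ be the union of the bases given
by Proposition \ref{prop-bases}. Fix $L$, and let $H$ be the group
$(\ell,+)$-generated by the $\val(b)$, $b\in B\cup L^\times$. Lemma
\ref{lem-min}, applied over $L$, gives the closure assertion and shows that
every element of $H$ has the form $\val(h)$ with $h\in K_L^\times$. By
Proposition \ref{prop-bases}, $H$ contains $\val(f)$ for all non-zero
$f\in E_L$. Let $g\in K_L^\times$; we must show that $\val(g)\in H$.

\smallskip
\emph{Interpolation at two points.} Let $w,w'\in Z_T(L)$, and let $P$ be the
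image of $H$ in $\Gamma_w\times\Gamma_{w'}$. It is a subgroup closed under
coordinatewise $\min$ and $\max$, and it surjects onto both factors by Theorem
\ref{theo-large}\,(1). Set
\[
\Delta=\{\alpha:(\alpha,0)\in P\},\qquad
\Delta'=\{\alpha':(0,\alpha')\in P\}.
\]
By Goursat's lemma, $P$ is the preimage of the graph of a group isomorphism
$\theta\colon\Gamma_w/\Delta\to\Gamma_{w'}/\Delta'$.

Let $\beta\geq0$ in $\Gamma_w$. Lifting it to $P$ and taking the maximum with
$0$, we get $(\beta,\beta')\in P$ with $\beta'\geq0$. If $\beta\leq\alpha$ for
some $\alpha\in\Delta$, then $(\beta,0)=\min((\beta,\beta'),(\alpha,0))$ lies in
$P$. So $\Delta$ is convex, and so is $\Delta'$ by symmetry. The inequality
$\beta'\geq0$ also shows that $\theta$ preserves the order.

Thus $\theta\circ(w\bmod\Delta)$ and $w'\bmod\Delta'$ are valuations of $K_L$
with values in the same ordered group, and they agree on $E_L$. In particular
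they induce the same valuation on $L$, a coarsening of the given one, and both
are monomial over it. We apply Theorem \ref{theo-large}\,(2) to $L$ equipped
with this coarser valuation, and find that they are equal. Evaluating at $g$
gives $(w(g),w'(g))\in P$. In other words, some $h_{w,w'}\in H$ agrees with
$\val(g)$ at $w$ and at $w'$.

\smallskip
\emph{Gluing.} By \ref{ss-compact}, $Z_T(L)$ is compact and the set where a
given element of $H$ agrees with $\val(g)$ is open. Fix $w$. Finitely many of
the sets $\{h_{w,w'}=\val(g)\}$ cover $Z_T(L)$; let $h_w\in H$ be the maximum of
the corresponding $h_{w,w'}$. Then $h_w\geq\val(g)$ everywhere, with equality
at $w$. Now finitely many of the sets $\{h_w=\val(g)\}$ cover $Z_T(L)$, and
$\val(g)$ is the minimum of the corresponding $h_w$.
\end{proof}

\section{The main theorem}\label{sec-main}

We now take $K=k(X)$ and $n=\dim X$. We may assume that $S$ and $\Upsilon$ are
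non-empty. We first show that one transcendence basis can replace finitely
many.

\begin{lemm}\label{lem-one}
Let $T^{(1)},\dots,T^{(r)}$ be transcendence bases of $K/k$, with $r\geq1$.
There is a transcendence basis $T$ such that $Z_{T^{(j)}}(L)\subseteq Z_T(L)$
for all $j$ and all $L$.
\end{lemm}

\begin{proof}
Let $y_1,\dots,y_N$ be the members of all these bases. For
$w\in Z_{T^{(j)}}^\fr$, the slopes of the $y_l$ with respect to $T^{(j)}$ form
an $N\times n$ rational matrix $A$ of rank $n$. By \ref{ss-compact}, only
finitely many matrices $A$ occur as $j$ and $w$ vary. For each of them,
$\det(CA)$ is a non-zero polynomial in the entries of an $n\times N$ matrix
$C$. Choose an integer matrix $C$ at which none of these polynomials vanishes,
and set $T_i=\prod_ly_l^{C_{il}}$.

For $w\in Z_{T^{(j)}}^\fr(L)$, the slopes of the $T_i$ are the rows of one of
the matrices $CA$, by \ref{ss-base}. So the $w(T_i)$ are independent modulo
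$\val(L^\times)$. Hence $T$ is a transcendence basis and $w$ is monomial in
$T$. Every element of $Z_{T^{(j)}}(L)$ is a coarsening of such a $w$, so it is
monomial in $T$ as well.
\end{proof}

\subsection{Stable completions}\label{ss-types}
Let $\UU\supseteq k$ be a large saturated model of the theory ACVF of
non-trivially valued algebraically closed fields, with value group $\Gamma$. A
point $p$ of $\Xgen$ is determined by a valuation $K_\UU^\times\to\Gamma$
extending that of $\UU$, which we also denote by $p$. The topology of $\Xgen$
is the coarsest one for which all maps $p\mapsto p(g)$, $g\in K_\UU^\times$,
are continuous. For $\gamma\in\Gamma^n$, let $r_\gamma$ be the generic type of
the closed polydisc with center $0$ and valuative radius $\gamma$. Thus $p$ is
monomial in $T$ if and only if $T_*p=r_{p(T)}$. We use the following facts.
\begin{itemize}
\item[(T1)] If $p\in\Xgen$ is definable over a model $L\supseteq k$, the
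residue field of $(K_L,p)$ has transcendence degree $n$ over that of $L$
\cite[Proposition 8.1.2]{HL}.
\item[(T2)] A generically stable $A$-invariant global type is the only
$A$-invariant global extension of its restriction to $A$
\cite[Proposition 2.35]{Sim}. This applies to $r_\gamma$ when $\gamma$ is
definable over $A$.
\item[(T3)] On a definable subset of the ind-definable set $X^\#$ contained in
$\Xgen$, the condition $T_*p=r_{p(T)}$ is definable \cite[Lemma 8.2.9]{HL}.
\end{itemize}

The next proposition sharpens \cite[Theorem 4.4]{DHLY}. Its proof treats a
single point in the same way as \cite[\S 5]{DHLY}.

\begin{prop}\label{prop-chart}
Let $\Upsilon$ be as in the Main Theorem. There is a transcendence basis $T$ of
$K/k$ such that every $p\in\Upsilon$ is monomial in $T$ over $\UU$.
\end{prop}

\begin{proof}
It suffices to find such a basis for each point $p$ separately. Indeed, by (T3)
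and saturation, finitely many bases then suffice for all of $\Upsilon$, and
Lemma \ref{lem-one} applies.

Recall that a valued extension of finite transcendence degree is
\emph{Abhyankar} if this degree equals the residual transcendence degree plus
the rational rank of the quotient of the value groups. This sum never exceeds
the transcendence degree \cite[\S 10.3]{Bou}, and both are additive in towers.
So a tower is Abhyankar if and only if each of its steps is.

The point $p$ is definable over $A=k\cup\{t_1,\dots,t_q\}$ for some
$t_i\in\Gamma$. We may assume that $q\geq1$ and that the $t_i$ are
$\Q$-linearly independent modulo $\val(k^\times)$. Choose $c_i\in\UU$ with
$\val(c_i)=t_i$. The algebraic closure $L$ of $k(c_1,\dots,c_q)$ is a model
over which $p$ is definable, and it is Abhyankar over $k$. By (T1), $(K_L,p)$
is Abhyankar over $L$. Hence $(K,p)$ is Abhyankar over $k$.

Choose elements of $K$ whose values form a maximal independent family modulo
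$\val(k^\times)$, and add lifts of a residual transcendence basis. This gives a
transcendence basis $T$ in which $p|_K$ is monomial \cite[\S 10.3]{Bou}. The
types $T_*p$ and $r_{p(T)}$ are $A$-definable and give the same value to every
polynomial over $k$. By quantifier elimination in the language with sorts for
the field and its value group, they have the same restriction to $A$. By (T2)
they are equal.
\end{proof}

\begin{proof}[Proof of the Main Theorem in the model-theoretic setting]
Let $T$ be given by Proposition \ref{prop-chart}, and let
$f=(f_1,\dots,f_\ell)$ enumerate the set $B$ of Theorem \ref{theo-valuative}.
That theorem, for $L=k$, gives (2).

The map $\val(f)\colon\Upsilon\to\Gamma^\ell$ is continuous and $k$-definable,
so its image is $k$-definable. By Theorem \ref{theo-valuative} for $L=\UU$,
each function $p\mapsto p(g)$ with $g\in K_\UU^\times$ is given on $\Upsilon$ by
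a term in $+,-,\min,\max$, constants and the $p(f_i)$. It is thus a continuous
function of $p(f)$. Hence $\val(f)$ is injective and its inverse is continuous,
which proves (1).
\end{proof}

\begin{proof}[Proof of the Main Theorem in the Berkovich setting]
We identify a norm with the valuation $-\log|\cdot|$. If $\phi_j$ is not
dominant, then $\phi_j^{-1}(S_n)$ is empty and we discard $\phi_j$. Otherwise,
its coordinates form a transcendence basis $T^{(j)}$, and $\phi_j^{-1}(S_n)$ is
the set of real valuations of $K$ that are monomial in $T^{(j)}$. So Lemma
\ref{lem-one} and Theorem \ref{theo-valuative} provide a family
$f=(f_1,\dots,f_\ell)$ satisfying (2). We add to it the members of the
$T^{(j)}$ and the functions occurring in the definition of $S$. As above, (2)
implies that $w\mapsto w(f)$ is a homeomorphism from $S$ onto its image.

It remains to see that this image is piecewise-linear. The inequalities
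defining $S$ are affine conditions on $w(f)$, so we may assume that
$S=\phi_j^{-1}(S_n)$. Write $T=T^{(j)}$ and $d=[K:k(T)]$. We use generic
projections, in the manner of Bieri and Groves \cite{BG}.

For $y\in\R^\ell$, let $v_y$ be the monomial valuation of $k(T)$ whose values
on $T$ are the corresponding coordinates of $y$. For $a\in\Z^\ell$, set
$f^a=\prod f_i^{a_i}$ and
\[
W_a=\{y\in\R^\ell:\ a\cdot y=w(f^a)\text{ for some extension $w$ of $v_y$ to
$K$}\}.
\]
For $b\in k(T)^\times$, the function $y\mapsto v_y(b)$ is piecewise
$\Z$-affine with finitely many pieces. So (V2), applied to $f^a$, shows that
$W_a$ is given by a Boolean combination of $\Q$-affine inequalities.

Let $W$ be the intersection of the $W_a$ for $a=(1,i,\dots,i^{\ell-1})$ and
$1\leq i\leq d\ell$. It contains the image of $S$. Conversely, let $y\in W$.
Since $v_y$ has at most $d$ extensions, one of them, say $w$, satisfies
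$a\cdot y=a\cdot w(f)$ for at least $\ell$ of these vectors $a$. Any $\ell$ of
them are linearly independent (Vandermonde), so $y=w(f)$. Thus $W$ is the image
of $S$.
\end{proof}

\begin{rema}\label{rem-pointwise}
In the model-theoretic statement, it would not be enough to assume that
$\Upsilon$ is iso-definable in $\widehat X$ and that each of its points lies in
$\Xgen$. Here is a counter-example.

Take $X=\gm^2$ with coordinates $x,y$, and let $s,t\in\Gamma_{>0}$. If $s$ and
$t$ are $\Q$-linearly independent, set $p_{s,t}=r_{s,t}$. Otherwise $as=bt$ for
unique coprime positive integers $a,b$. Complete $z=x^ay^{-b}$ to a basis
$(z,z')$ of the group of monomials. Let $p_{s,t}$ be the valuation which is
monomial in $(z-1,z')$ and takes the values $s$ and $r_{s,t}(z')$ on these two
elements. Every $p_{s,t}$ lies in $\Xgen$.

In the second case, distinct monomials in $x,y$ of degree less than $\max(a,b)$
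involve distinct powers of $z'$. So $p_{s,t}$ and $r_{s,t}$ agree on
polynomials of degree less than $\max(a,b)$. Thus, in any bounded degree, the
two families differ only along finitely many half-lines. It follows that
$(s,t)\mapsto p_{s,t}$ is a pro-definable map to $\widehat X$, and
$(\val(x),\val(y))$ is its inverse on the image.

It also follows that, for any $f_1,\dots,f_\ell$, all functions
$(\ell,+)$-generated by the $\val(f_i)$ and the constants are continuous in
$(s,t)$ outside a fixed finite union of half-lines. But $\val(x^ay^{-b}-1)$
equals $s$ on the half-line $as=bt$, and is at most $0$ on the dense set of
independent pairs. It is therefore discontinuous all along that half-line. As
$(a,b)$ is arbitrary, (2) fails.
\end{rema}

\end{document}
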